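# The exact complexity of mixing sure and probabilistic parity objectives in MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthon, Guha and Raskin showed that realizability of Boolean combinations of sure, existential, almost-sure and non-zero parity objectives in Markov decision processes is in $\Sigma_2^P$, and in $\Delta_2^P$ for conjunctions. Neither bound was matched. We show that the first problem is $\Sigma_2^P$-complete and the second is coNP-complete. We then add arbitrary strict and non-strict linear constraints on the probabilities of parity objectives. Realizability remains $\Sigma_2^P$-complete, and becomes $\Delta_2^P$-complete for conjunctions. Our algorithm also lowers the complexity of one sure parity objective with multiple non-strict sink-reachability thresholds from EXPTIME to NP ∩ coNP.

## 1. Introduction

### 1.1 The problem

A Markov decision process (MDP) has a finite set $S$ of states, an initial state $s_{\rm in}$, and a finite set $Act$ of actions. Each action $a$ has a source $\mathrm{src}(a)\in S$ and a rational distribution $\delta_a$ on $S$. The states in the support of $\delta_a$ are the *successors* of $a$. Every state is the source of some action.

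A *play* is a sequence $s_0a_0s_1a_1\cdots$ in which $a_n$ has source $s_n$ and successor $s_{n+1}$. A *history* is a finite prefix ending in a state. A *strategy* maps each history to a distribution on the actions available at its last state. Given a strategy and a starting state, a history is *consistent* if it has positive probability. A play is consistent if all its histories are.

Write $\inf(\pi)$ for the set of states occurring infinitely often in a play $\pi$. A *parity condition* is a map $p:S\to\mathbb N$. A nonempty set $U\subseteq S$ satisfies $p$ if $\max p(U)$ is even, and $\pi$ satisfies $p$ if $\inf(\pi)$ does. The complement of $p$ is $p+1$.

We consider the following *atoms*, which are statements about a strategy started in $s_{\rm in}$:

- $\mathsf A(p)$: every consistent play satisfies $p$.
- $\mathsf E(p)$: some consistent play satisfies $p$.
- $\mathsf{AS}(p)$: $\Pr(p)=1$.
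- $\mathsf{NZ}(p)$: $\Pr(p)>0$.
- *Linear atoms*: $\sum_i c_i\Pr(q_i)\ge c$ or $\sum_i c_i\Pr(q_i)>c$, with rational coefficients and parity conditions $q_i$.

The negation of an atom is equivalent to an atom, so we take formulas to be built from atoms by $\wedge$ and $\vee$. A formula is *realizable* if some strategy satisfies it. Formulas without linear atoms form the qualitative parity logic QPL of [4].

### 1.2 Best previous results

Berthon, Guha and Raskin [4] proved the following for QPL.

- Realizability is in $\Sigma_2^P$, and is NP-hard and coNP-hard.
- For conjunctions it is in $\Delta_2^P=\mathrm P^{\mathrm{NP}}$, and is coNP-hard by [7].
- For conjunctions with one $\mathsf A$ atom it is equivalent to solving parity games. With no $\mathsf A$ atom it is in P.

For quantitative constraints, the following cases were known.

- Etessami, Kwiatkowska, Vardi and Yannakakis [11] solved multiple $\omega$-regular thresholds without $\mathsf A$ or $\mathsf E$ atoms.
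- Berthon, Randour and Raskin [6] placed one sure parity objective with one parity threshold in NP ∩ coNP.
- Berthon, Katoen and Winkler [5] treated one sure parity objective with several thresholds for reaching sinks. They obtained NP ∩ coNP when all thresholds are strict, and EXPTIME when they are non-strict. Recent work of Sproston [14] relies on this EXPTIME bound.

Berthon's thesis [3] covers the same circle of problems; our comparisons are with the published papers. The papers [8, 9, 16] treat stochastic games with one sure and one probabilistic objective. Among them, [16] proves $\Delta_2^P$-completeness of a different question: whether a pure finite-memory strategy attains the value.

### 1.3 New results

Let $q_1,\dots,q_k$ be the parity conditions occurring in linear atoms. The *type* $\mathrm{tp}(U)\in\{0,1\}^k$ of a nonempty set $U\subseteq S$ records which of them $U$ satisfies. Let $\theta$ be the number of distinct types of state sets of end components (defined in Section 2).

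A class of instances has *few types* if $\theta$ is bounded by a fixed polynomial in the input size. Examples are:

- QPL, where $k=0$ and $\theta=1$;
- instances with $k$ logarithmic in the input size;
- instances in which every $q_i$ expresses reaching a set of sinks, where $\theta\le|S|+1$.

**Theorem 1.** *Realizability has the following complexity.*

| Formulas | QPL, or few types | Unrestricted linear atoms |
|---|---|---|
| Conjunctions, no $\mathsf A$ atom | in P | NP-complete |
| Conjunctions, one $\mathsf A$ atom | equivalent to parity games, so in NP ∩ coNP | NP-complete |
| All conjunctions | coNP-complete | $\Delta_2^P$-complete |
| All formulas | $\Sigma_2^P$-complete | $\Sigma_2^P$-complete |

*Equivalence is under polynomial-time Turing reductions. The $\Sigma_2^P$ lower bound needs only $\mathsf A$ atoms. The $\Delta_2^P$ lower bound needs only two $\mathsf A$ atoms together with atoms $\Pr(q)\ge\frac12$. The NP lower bound needs only atoms $\Pr(q)\ge\frac12$.*

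This improves on earlier work in three ways.

1. It closes both complexity gaps of [4], one by a stronger lower bound and one by a stronger upper bound.
2. It extends the main theorem of [4] to the full quantitative logic, with tight bounds. We know of no earlier decidability result for this logic.
3. It reduces the EXPTIME problem of [5] to parity games, even when strict and non-strict thresholds are mixed.

The main tool is a characterization of realizability (Theorem 5). As in [5], our algorithm alternates a quantitative step with game-based pruning. Our quantitative step does not compute a Pareto frontier. It only asks which variables of a flow program, of the kind used in [11], can be positive. Both steps are monotone, and this yields the coNP bound.

## 2. Preliminaries

For a set $N$ of actions, let $S(N)$ be the set of their sources. We call $N$ a *sub-MDP* if all successors of its actions lie in $S(N)$. Every set of actions contains a largest sub-MDP, possibly empty, computable in polynomial time. A strategy is *in* $N$ if it uses only actions of $N$.

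An *end component* (EC) is a nonempty sub-MDP whose graph is strongly connected. The maximal ECs (MECs) inside a set of actions have disjoint state sets and are computable in polynomial time.

We sometimes let a strategy toss and remember private coins, with finitely many outcomes per step. Conditioning on the visible history gives an ordinary strategy with the same law on plays. By König's lemma, its consistent plays are exactly those produced by some sequence of coin outcomes. In particular, strategies can be mixed: a finite mixture with positive weights averages the laws and takes the union of the sets of consistent plays. The same argument shows that it does not matter whether strategies see past actions or, as in [4], only past states.

We use the following standard facts.

**(F1)** Under any strategy, almost surely the actions used infinitely often form an EC with state set $\inf(\pi)$. Choosing uniformly among the actions of an EC visits all its states almost surely [2, Ch. 10].

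**(F2)** Given a set $X$ of actions, a state $r$ and a list of parity conditions, one can decide in polynomial time whether some EC $D\subseteq X$ has $r\in S(D)$ and $S(D)$ satisfies the whole list.

To do so, whenever some condition has an odd maximum on a MEC, delete that MEC's actions at the states carrying this maximum, and recompute the MECs. No solution loses an action, and at the end every MEC satisfies the list. Treating each edge as an action, the same procedure decides whether some play from a given state satisfies the list.

**(F3)** In a finite two-player game whose objective is a conjunction of parity conditions, deciding whether the player with this objective wins is in coNP. If she wins, she has a deterministic finite-memory winning strategy [7, 10]. Parity games are in NP ∩ coNP, a class closed under polynomial-time Turing reductions. Büchi games are in P.

**(F4)** Let $V\subseteq\mathbb R^k$ be nonempty and convex, with relative interior $\operatorname{ri}V$.

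- If $x\notin\operatorname{ri}V$, there is $w$ such that $w\cdot v\le w\cdot x$ for all $v\in V$, with strict inequality for some $v\in V$.
- If $x\in\operatorname{ri}V$ and $u\in V$, then $x=\lambda u+(1-\lambda)v$ for some $v\in V$ and $0<\lambda<1$.

See [13, Theorems 11.1, 11.3 and 6.4]. We also use that systems of strict and non-strict rational linear inequalities can be solved in polynomial time.

## 3. Sure and almost-sure winning

Fix parity conditions $p_1,\dots,p_d$, and let $\Omega$ be the family of nonempty sets of states satisfying all of them. A strategy is *sure* if every consistent play has $\inf(\pi)\in\Omega$.

Lemmas 2 and 3 adapt the game of [1] and the end-component and density arguments of [4, 6]. We prove them because we need an arbitrary almost-sure condition on $\inf(\pi)$. Lemma 4 supplies the certificates for the coNP bound.

For a sub-MDP $N$ and $T\subseteq S$, let $\mathrm{Reach}(N,T)$ be the set of states $s\in S(N)$ from which some strategy in $N$

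- reaches $T$ almost surely, and
- has $\inf(\pi)\in\Omega$ on every consistent play that avoids $T$.

This set is monotone in $N$ and $T$. Concatenating strategies gives *transitivity*: if $U\subseteq\mathrm{Reach}(N,T)$, then $\mathrm{Reach}(N,U)\subseteq\mathrm{Reach}(N,T)$.

Consider the following game on $N$. In each round, Controller chooses an action at the current state. Opponent then either *picks* a successor, or *defers* and lets Controller choose it. Controller wins if $T$ is reached, or if $\inf(\pi)\in\Omega$ and Opponent picks infinitely often.

**Lemma 2.** *For $s\in S(N)$, the following are equivalent.*

1. *$s\in\mathrm{Reach}(N,T)$.*
2. *There is a strategy in $N$ from $s$ such that every consistent play avoiding $T$ has $\inf(\pi)\in\Omega$, and every consistent history avoiding $T$ has a consistent extension visiting $T$.*
3. *Controller wins the game from $s$.*

*Hence the query "$s\in\mathrm{Reach}(N,T)$?" is in coNP. It reduces to a parity game if $d=1$, and is in P if $d=0$.*

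*Proof.* (1)⇒(2) is immediate.

(2)⇒(3). Controller keeps the history consistent with the given strategy. She plays the first action of a shortest consistent extension to $T$. If Opponent defers, she chooses the next state of that extension. Every successor preserves consistency, and every deferral decreases the length of the shortest extension. So a play avoiding $T$ has infinitely many picks. It is consistent, so it has $\inf(\pi)\in\Omega$.

(3)⇒(1). The objective is a conjunction of $d$ parity conditions and a Büchi condition, on a polynomial-size arena where $T$ is made absorbing and winning. Follow a deterministic finite-memory winning strategy in the MDP. Read the observed successor as a deferral if it is the one Controller would choose, and as a pick otherwise. Then consistent plays avoiding $T$ have $\inf(\pi)\in\Omega$.

There is a bound $K$ such that, from every reachable pair of state and memory, $K$ consecutive deferrals reach $T$. Otherwise a pair would repeat, and Opponent would win by deferring forever. Each round is a deferral with conditional probability at least the least positive transition probability. Hence $T$ is reached almost surely.

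The complexity claims follow from (F3). For $d=1$, store the largest priority $m$ seen since the last pick. Emit $m+2$ and reset at each pick, and emit $1$ at all other moves. This gives a parity game of polynomial size. ∎

Let $\Lambda\subseteq\Omega$. A strategy is *$(N,\Lambda)$-legal* if it is in $N$, is sure, and has $\inf(\pi)\in\Lambda$ almost surely. Let $\mathrm{Win}(N,\Lambda)$ be the set of states from which a legal strategy exists. A *$\Lambda$-EC* is an EC $D$ with $S(D)\in\Lambda$.

An EC $C$ is *stable* if $S(C)\in\Omega$ and $\mathrm{Reach}(C,\{t\})=S(C)$ for every $t\in S(C)$. Let $\mathrm{Goal}(N,\Lambda)$ be the union of the sets $S(C)$ over all stable ECs $C\subseteq N$ that contain a $\Lambda$-EC.

**Lemma 3.** $\mathrm{Win}(N,\Lambda)=\mathrm{Reach}(N,\mathrm{Goal}(N,\Lambda))$.

*Proof.* (⊇) It suffices to give a legal strategy from each state of a stable EC $C\subseteq N$ containing a $\Lambda$-EC $D$. To *go to* $t$ means to follow a strategy witnessing membership in $\mathrm{Reach}(C,\{t\})$ until $t$ is reached.

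Fix $r\in S(D)$. Choose $L_j\ge1$ so that, from any state of $D$, taking $L_j$ uniformly random steps in $D$ visits all of $S(D)$ with probability at least $1-2^{-j}$.

First go to $r$. In round $j=1,2,\dots$, take $L_j$ uniformly random steps in $D$. The round *fails* if these steps miss a state of $D$. After a failure, go to every state of $C$ in turn, ending with $r$.

A consistent play is of one of three kinds.

- It remains forever in one "go to" phase. Then $\inf(\pi)\in\Omega$. This has probability zero.
- It has infinitely many failures. Then $\inf(\pi)=S(C)\in\Omega$. This has probability zero by Borel–Cantelli.
- It has infinitely many rounds and finitely many failures. Then $\inf(\pi)=S(D)\in\Lambda$.

So the strategy is legal.

(⊆) Let $\sigma$ be legal from $s$. For a consistent history $h$, let $U(h)$ be the set of actions that occur after $h$ in consistent extensions of $h$. This set can only shrink as $h$ is extended.

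Given any consistent history, extend it to a consistent $h$ for which $C=U(h)$ is minimal. Then $U(h')=C$ for all consistent extensions $h'$ of $h$. The set $C$ is a sub-MDP, and every state of $C$ ends some such $h'$. Every such $h'$ can be extended consistently to any state of $C$.

Therefore $C$ is an EC, and Lemma 2(2) gives $\mathrm{Reach}(C,\{t\})=S(C)$ for all $t\in S(C)$. Chaining these extensions gives a consistent play with $\inf(\pi)=S(C)$, so $S(C)\in\Omega$. Thus $C$ is stable. By (F1), applied conditionally on $h$, it contains a $\Lambda$-EC.

Hence $h$ ends in $\mathrm{Goal}(N,\Lambda)$, and $\sigma$ satisfies Lemma 2(2) for this target. ∎

**Lemma 4.**

*(a) The maximal stable ECs in $N$ can be computed in polynomial time with $\mathrm{Reach}$ queries.*

*(b) If one can test in polynomial time whether an EC contains a $\Lambda$-EC, then "$s\notin\mathrm{Win}(N,\Lambda)$" is in NP.*

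*Proof.* Start with $X=N$. The following rules may be applied to any MEC $C$ of $X$.

- **(R1)** If some $p_i$ has an odd maximum on $S(C)$, delete the actions of $C$ whose source carries this maximum.
- **(R2)** If $\emptyset\ne L\subsetneq S(C)$ and $L\cap\mathrm{Reach}(C,S(C)\setminus L)=\emptyset$, delete the actions of $C$ that have their source in $L$ and a successor outside $L$.

Each application deletes an action. For (R2), this holds because $C$ is strongly connected.

No application deletes an action of a stable EC $C'\subseteq X$. If it did, then $C'\subseteq C$. For (R1), this would give $S(C')\notin\Omega$. For (R2), $C'$ would contain states $u\in L$ and $t\notin L$, and
$$u\in\mathrm{Reach}(C',\{t\})\subseteq\mathrm{Reach}(C,S(C)\setminus L),$$
contrary to the premise.

If $C$ is not stable, some rule applies. Either (R1) does, or $L=S(C)\setminus\mathrm{Reach}(C,\{t\})$ is nonempty for some $t\in S(C)$. This $L$ omits $t$, and satisfies the premise of (R2) by transitivity. So after at most $|N|$ applications, all MECs of $X$ are stable, and they are the maximal stable ECs of $N$. This proves (a).

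For (b), let $T(X)$ be the union of the state sets of those MECs of $X$ that contain a $\Lambda$-EC. After any sequence of applications, $T(X)\supseteq\mathrm{Goal}(N,\Lambda)$. Equality holds once all MECs are stable.

By Lemma 3 and monotonicity, $s\notin\mathrm{Win}(N,\Lambda)$ if and only if some sequence of applications produces an $X$ with $s\notin\mathrm{Reach}(N,T(X))$. This statement and the premises of (R2) assert only *non*-membership in $\mathrm{Reach}$ sets. They all have NP certificates by Lemma 2. ∎

## 4. A characterization of realizable conjunctions

Fix a conjunction $\Phi$ whose $\mathsf A$ atoms have conditions $p_1,\dots,p_d$. Its linear atoms say that $(\Pr(q_1),\dots,\Pr(q_k))$ lies in a convex set $Q\subseteq\mathbb R^k$. A nonempty set of states is *good* if it satisfies the conditions of all $\mathsf A$ and $\mathsf{AS}$ atoms.

An *ending* of a sub-MDP $N$ is a pair $(r,\tau)$ such that some EC $D\subseteq N$ has $r\in S(D)$, $S(D)$ good, and $\mathrm{tp}(S(D))=\tau$.

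Let $\mathbf e_s\in\mathbb R^S$ be the unit vector of $s$. For $y\in\mathbb R^N$, put
$$\partial y=\sum_{a\in N}y_a(\delta_a-\mathbf e_{\mathrm{src}(a)}).$$
A *feasible flow* in $N$ consists of numbers $y_a\ge0$ for $a\in N$, and $z_{r,\tau}\ge0$ for the endings of $N$, such that
$$\mathbf e_{s_{\rm in}}+\partial y=\sum_{r,\tau}z_{r,\tau}\,\mathbf e_r,\qquad\quad \sum_{r,\tau}z_{r,\tau}\,\tau\in Q.\tag{1}$$

Define
$$\begin{aligned}
N^+&=\{a: y_a>0\text{ in some feasible flow in }N\},\\
Z_N&=\{(r,\tau): z_{r,\tau}>0\text{ in some feasible flow in }N\},\\
\Lambda_N&=\{U\text{ good}: (r,\mathrm{tp}(U))\in Z_N\text{ for some }r\in U\}.
\end{aligned}$$

Call $N$ a *witness* if both of the following hold.

**(W1)** $N^+=N$ and $\mathrm{Win}(N,\Lambda_N)=S(N)$.

**(W2)** $s_{\rm in}\in S(N)$, and:

- for each atom $\mathsf E(p)$, some play in $N$ from $s_{\rm in}$ satisfies $p,p_1,\dots,p_d$;
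- for each atom $\mathsf{NZ}(p)$, some $\Lambda_N$-EC $D\subseteq N$ is reachable from $s_{\rm in}$ in $N$ and $S(D)$ satisfies $p$.

**Theorem 5.** *$\Phi$ is realizable if and only if there is a witness.*

### 4.1 From a strategy to a witness

Let $\sigma$ satisfy $\Phi$. Let $N$ be the set of actions it uses with positive probability. This is a sub-MDP with $s_{\rm in}\in S(N)$. Write $I=\inf(\pi)$, let $u_I$ be the uniform distribution on $I$, and set
$$z_{r,\tau}=\sum_{U\ni r,\ \mathrm{tp}(U)=\tau}\frac{\Pr(I=U)}{|U|}.$$
By (F1), $z$ is supported on endings of $N$. Moreover,
$$\sum z_{r,\tau}\tau=\mathbb E[\mathrm{tp}(I)]\in Q,\qquad \nu:=\sum z_{r,\tau}\mathbf e_r=\mathbb E[u_I].$$

We need a vector $y$, positive on all of $N$, with $\mathbf e_{s_{\rm in}}+\partial y=\nu$. Expected numbers of uses of actions may be infinite, so we argue in the cone $\mathcal K=\{\partial y:y\in\mathbb R_{\ge0}^N\}$. This cone is finitely generated, hence closed.

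For any strategy in $N$ from a state $s$, and any bounded stopping time $\rho$, telescoping gives
$$\mathbb E[\mathbf e_{s_\rho}]-\mathbf e_s=\partial y,\tag{2}$$
where $y_a$ is the expected number of uses of $a$ before time $\rho$.

Suppose $s$ and $r$ lie in a common EC of $N$. Apply (2) to the uniform strategy in that EC, stopped on reaching $r$ or at time $n$, and let $n\to\infty$. This gives $\mathbf e_r-\mathbf e_s\in\mathcal K$. Consequently, under $\sigma$,
$$g_n:=\mathbb E\big[\mathbf 1_{\{s_n\in I\}}(u_I-\mathbf e_{s_n})\big]\in\mathcal K.$$

Let $\mu_n$ be the law of $s_n$ under $\sigma$. Every play has $s_n\in I$ for all large $n$, so $\mu_n+g_n\to\nu$.

Choose $m$ so that every action of $N$ is used before time $m$ with positive probability. By (2), $\mu_m-\mathbf e_{s_{\rm in}}=\partial y'$ with $y'$ positive on $N$. Subtracting the instances of (2) at times $n\ge m$ and $m$ gives $\mu_n-\mu_m\in\mathcal K$. Hence
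$$\nu-\mu_m=\lim_n\,(\mu_n-\mu_m+g_n)\in\mathcal K.$$
Write this vector as $\partial y''$ with $y''\ge0$. Then $(y'+y'',z)$ is a feasible flow, so $N^+=N$.

Every $U$ with $\Pr(I=U)>0$ lies in $\Lambda_N$, by the definition of $z$. Thus $\sigma$ is $(N,\Lambda_N)$-legal, and so is its continuation after any consistent history. Every state of $N$ ends such a history. This proves (W1).

For (W2), a consistent play witnessing $\mathsf E(p)$ lies in $N$ and satisfies $p_1,\dots,p_d$. If $\mathsf{NZ}(p)$ holds, (F1) provides the required EC.

### 4.2 From a witness to a strategy

Let $N$ be a witness. Here "legal" means $(N,\Lambda_N)$-legal. Since $N^+=N\neq\emptyset$, feasible flows exist. Averaging finitely many gives a feasible flow $(y,z)$ with $y$ positive on $N$ and $z$ positive exactly on $Z_N$. Put
$$x=\sum z_{r,\tau}\tau\in Q,\qquad V=\{\mathbb E^\sigma[\mathrm{tp}(I)]:\sigma\text{ legal from }s_{\rm in}\}.$$
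The set $V$ is nonempty by (W1), and convex by mixing. It need not be closed.

**Step 1.** *Let $D\subseteq N$ be a $\Lambda_N$-EC and let $\varepsilon>0$. From each state of $D$, some legal strategy has $\Pr(I=S(D))\ge1-\varepsilon$.*

Play uniformly in $D$, in rounds of positive length. Choose the lengths so that round $j$ misses a state of $D$ with probability at most $\varepsilon2^{-j}$. After the first round that misses a state, switch to a legal strategy, which exists by (W1). Plays that never switch have $I=S(D)\in\Lambda_N$. This proves the claim.

**Step 2.** *$x\in\operatorname{ri}V$.*

Suppose not, and take $w$ as in (F4). For $s\in S(N)$, define the finite number
$$f(s)=\sup\{\mathbb E^\sigma[w\cdot\mathrm{tp}(I)]:\sigma\text{ legal from }s\},$$
and put $f=0$ outside $S(N)$. Three inequalities hold:

- $f(s_{\rm in})\le w\cdot x$, by the choice of $w$.
- $f(\mathrm{src}(a))\ge\delta_a\cdot f$ for $a\in N$, by playing $a$ and continuing with nearly optimal legal strategies.
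- $f(r)\ge w\cdot\tau$ for $(r,\tau)\in Z_N$, by Step 1. An EC witnessing this ending is a $\Lambda_N$-EC.

Take the inner product of the equation in (1) with $f$, and subtract $w\cdot x$:
$$f(s_{\rm in})-w\cdot x=\sum_{a\in N}y_a\big(f(\mathrm{src}(a))-\delta_a\cdot f\big)+\sum_{(r,\tau)\in Z_N}z_{r,\tau}\big(f(r)-w\cdot\tau\big).$$
The left side is at most zero. Every term on the right is nonnegative, and all the coefficients $y_a$ and $z_{r,\tau}$ are positive. So all three inequalities are equalities.

Now let $\sigma$ be any legal strategy from $s_{\rm in}$. By the second equality, $f(s_n)$ is a bounded martingale, so it converges almost surely.

Almost surely $I\in\Lambda_N$, so some state $r$ visited infinitely often has $(r,\mathrm{tp}(I))\in Z_N$. The limit of $f(s_n)$ is therefore $f(r)=w\cdot\mathrm{tp}(I)$. Taking expectations,
$$w\cdot\mathbb E^\sigma[\mathrm{tp}(I)]=f(s_{\rm in})=w\cdot x.$$
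Thus $w\cdot v=w\cdot x$ for every $v\in V$, which contradicts the choice of $w$.

**Step 3.** *Each $\mathsf E$ or $\mathsf{NZ}$ atom is satisfied by some legal strategy from $s_{\rm in}$.*

For $\mathsf E(p)$, take the play $\pi$ given by (W2). Follow its actions, tossing a fair coin before each step. At the first head, or the first deviation from $\pi$, switch to a legal strategy. The switch occurs almost surely. The only play possible without a switch is $\pi$, which is consistent and satisfies $p,p_1,\dots,p_d$.

For $\mathsf{NZ}(p)$, follow a finite path in $N$ to the EC given by (W2). On a deviation, switch to a legal strategy. On arrival, use Step 1 with $\varepsilon=\frac12$.

**Step 4.** If there are no $\mathsf E$ or $\mathsf{NZ}$ atoms, a legal strategy with vector $x$ satisfies $\Phi$, and one exists by Step 2.

Otherwise, mix the strategies of Step 3 uniformly, and let $u\in V$ be the resulting vector. By Step 2 and (F4), $x=\lambda u+(1-\lambda)v$ with $v\in V$ and $0<\lambda<1$. Mix again, with these weights, with a legal strategy achieving $v$.

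The result is legal, so it satisfies the $\mathsf A$ and $\mathsf{AS}$ atoms. It gives positive weight to each strategy of Step 3, so it satisfies the $\mathsf E$ and $\mathsf{NZ}$ atoms. Its probability vector is $x\in Q$. This proves Theorem 5. ∎

For QPL we can take $\lambda=\frac12$ and use the legal strategies built in Lemma 3. The resulting strategy then has rational probabilities, as the definitions in [4] require.

## 5. Upper bounds

### 5.1 The algorithm

Let $N\subseteq N'$ be sub-MDPs. A feasible flow in $N$ extends by zeros to one in $N'$. Hence $N^+$, $Z_N$, $\Lambda_N$ and $\mathrm{Win}(N,\Lambda_N)$ are monotone in $N$. Also, if $N$ satisfies (W2), so does $N'$.

> Start with $N=Act$. While some $a\in N$ has $a\notin N^+$ or $\mathrm{src}(a)\notin\mathrm{Win}(N,\Lambda_N)$, replace $N$ by the largest sub-MDP in $N\setminus\{a\}$. Accept if the final $N$ satisfies (W2).

There are at most $|Act|$ iterations. By monotonicity, every witness remains contained in $N$ throughout. The final $N$ satisfies (W1). So the algorithm is correct by Theorem 5. The same argument gives:

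$(\ast)$ *$\Phi$ is unrealizable if and only if some sequence of permitted deletions reaches an $N$ that violates (W2).*

Apart from $\mathrm{Reach}$ queries and polynomial-time graph computations, Lemmas 3 and 4(a) show that the algorithm needs only two tests.

- **(T1)** Is $a\in N^+$?
- **(T2)** Given $X\subseteq N$ and a parity condition $p$, does $X$ contain a $\Lambda_N$-EC whose state set satisfies $p$?

To compute $\mathrm{Goal}(N,\Lambda_N)$, apply (T2) to each maximal stable EC with $p\equiv0$. For an $\mathsf{NZ}$ atom, apply it to the part of $N$ reachable from $s_{\rm in}$. The $\mathsf E$ atoms are checked by (F2).

**Lemma 6.** *Tests (T1) and (T2) are in NP. They can also be decided in time polynomial in the input size and $\theta$.*

*Proof.* Having a given type is a conjunction of parity conditions, each either $q_i$ or $q_i+1$. So (F2) decides whether a given pair is an ending.

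Test (T2) holds exactly when there is $(r,\tau)\in Z_N$ such that some EC in $X$ through $r$ has a good state set of type $\tau$ satisfying $p$. For a given pair, the existence of this EC is again decided by (F2). It remains to decide whether a designated coordinate, $y_a$ or $z_{r,\tau}$, is positive in some feasible flow.

For the deterministic bound, list the types of ECs bit by bit, using (F2) to discard prefixes that no EC realizes. At most $\theta$ prefixes of each length survive. System (1) then has at most $|Act|+|S|\theta$ variables, and linear programming applies.

For the NP bound, consider a feasible flow whose designated coordinate is positive. Hold $y$ and that coordinate fixed. The remaining coordinates of $z$ form a nonnegative solution of the $|S|+k$ linear equations that fix $\sum z_{r,\tau}\mathbf e_r$ and $\sum z_{r,\tau}\tau$. By Carathéodory's theorem for cones, there is such a solution with at most $|S|+k$ nonzero coordinates.

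It therefore suffices to guess at most $|S|+k+1$ endings, verify them by (F2), and solve (1) on those endings with the designated coordinate positive. For (T2), also guess $(r,\tau)$. ∎

### 5.2 The upper bounds of Theorem 1

**All conjunctions.** The algorithm makes polynomially many NP and coNP queries. So the problem is in $\Delta_2^P$.

**All formulas.** Guess a set of atoms whose truth makes the positive Boolean formula true, and decide their conjunction. This is an $\mathrm{NP}^{\mathrm{NP}}=\Sigma_2^P$ algorithm.

**Conjunctions with few types.** Now (T1), (T2) and (W2) are decidable in polynomial time. By Lemma 4(b), every permitted deletion has an NP certificate. By $(\ast)$, unrealizability is in NP, so realizability is in coNP.

**Conjunctions with few types and $d\le1$.** By Lemma 2, the algorithm runs in polynomial time if $d=0$. If $d=1$, it runs in polynomial time with a parity-game oracle. Conversely, a parity game reduces to a single atom $\mathsf A(p)$: give each controller vertex one action per edge, and each opponent vertex one action that is uniform on its successors.

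**Conjunctions with $d\le1$ and unrestricted linear atoms.** Guess a witness $N$. The $\mathrm{Reach}$ queries are in NP ∩ coNP, so an NP machine can guess and certify their answers. It can thus compute the maximal stable ECs of $N$.

Next, guess some of these ECs and certify by (T2) that each contains a $\Lambda_N$-EC. With $T$ the union of their state sets, verify $\mathrm{Reach}(N,T)=S(N)$. By Lemma 3, such a guess exists exactly when $\mathrm{Win}(N,\Lambda_N)=S(N)$. The rest of (W1) and (W2) needs only (F2) and positive answers to (T1) and (T2). So the problem is in NP.

## 6. Lower bounds

Let $\varphi$ be a CNF formula over $x_1,\dots,x_n$, viewed as a nonempty set of clauses. For a clause $c$, let $c^{>i}$ be its set of literals over $x_{i+1},\dots,x_n$.

### 6.1 An unsatisfiability gadget

The following MDP $R_i$, for $0\le i\le n$, is a variant of the games in [7, 10]. It has a hub $h$, a state for each literal over $x_{i+1},\dots,x_n$, and a sink $t_c$ for each clause $c$.

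At $h$ there is one action for each clause $c$, uniform on $c^{>i}\cup\{t_c\}$. Each literal state returns to $h$. Thus a strategy uses $c$ with positive probability exactly when it reaches $t_c$ with positive probability.

Define
$$p^+(x_j)=p^-(\neg x_j)=2j,\qquad p^+(\neg x_j)=p^-(x_j)=2j-1,$$
with priority $0$ on all other states. A play reaching a sink satisfies both conditions. Any other play satisfies both exactly when the largest-index variable that occurs infinitely often does so in both polarities.

**Lemma 7.** *Let $\mathcal C\subseteq\varphi$. Some strategy from $h$ uses only clauses in $\mathcal C$ and satisfies $\mathsf A(p^+)\wedge\mathsf A(p^-)$ if and only if $\{c^{>i}:c\in\mathcal C\}$ is unsatisfiable.*

*Proof.* Suppose an assignment satisfies this set. Any strategy using only $\mathcal C$ has a consistent play that always moves from $h$ to a true literal. That play violates $p^+$ or $p^-$.

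Suppose the set is unsatisfiable. Maintain an assignment, initially arbitrary, and update it to make each visited literal true. At $h$, choose $c\in\mathcal C$ with $c^{>i}$ false under the current assignment. Every visit to a literal then flips its variable. So every variable occurring infinitely often does so in both polarities. ∎

Taking $i=0$ and $\mathcal C=\varphi$ gives the known coNP-hardness of conjunctions.

### 6.2 QPL is $\Sigma_2^P$-hard

Deciding $\exists x_1\cdots x_i\,\forall x_{i+1}\cdots x_n\,\neg\varphi$ is $\Sigma_2^P$-complete [15]. Use the MDP $R_i$, started in $h$.

For a literal $\ell$ over $x_1,\dots,x_i$, let $p_\ell$ have priority $1$ on the sinks $t_c$ with $\ell\in c$, and $0$ elsewhere. Then $\mathsf A(p_\ell)$ says that no clause containing $\ell$ is used. Consider
$$\mathsf A(p^+)\wedge\mathsf A(p^-)\wedge\bigwedge_{j\le i}\big(\mathsf A(p_{x_j})\vee\mathsf A(p_{\neg x_j})\big).$$

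A strategy satisfies the last conjunction exactly when, for some assignment $\alpha$ to $x_1,\dots,x_i$, it uses only clauses not already satisfied by $\alpha$. By Lemma 7, the formula is realizable exactly when some $\alpha$ has no extension satisfying $\varphi$. This proves $\Sigma_2^P$-hardness.

### 6.3 Comparisons reduce to thresholds

A *comparison* is an atom $\Pr(q)\ge\Pr(q')$. Write $\mathrm{Inf}(U)$ for the condition with priority $2$ on $U$ and $1$ elsewhere. It says that $U$ is visited infinitely often.

**Lemma 8.** *Realizability of conjunctions of $\mathsf A$ atoms and comparisons reduces in polynomial time to realizability of conjunctions of equally many $\mathsf A$ atoms and atoms $\Pr(q)\ge\frac12$.*

*Proof.* Let the comparisons be $\Pr(q_j)\ge\Pr(q_j')$ for $j\le m$. Add a new initial state that moves with probability $\frac12$ each to the old initial state and to a new state $u$. At $u$, the strategy may loop or move to any of the new states $u_1,\dots,u_m$, each of which returns to $u$.

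Let $\eta_j$ be the probability of $\mathrm{Inf}(u_j)$ conditional on entering $u$. By choosing a random subset of the $u_j$ and cycling through it, a strategy can achieve any $\eta\in[0,1]^m$. This does not constrain its behaviour in the old MDP.

Extend the sure conditions by priority $0$. Extend both $q_j$ and $q_j'$ by priority $2$ on $u_j$ and $1$ on the other new states. Require the extension of $q_j$, and the complement of the extension of $q_j'$, each to have probability at least $\frac12$. In terms of the old MDP, this says
$$\Pr(q_j)\ge1-\eta_j\ge\Pr(q_j').$$
Such an $\eta_j\in[0,1]$ exists exactly when the comparison holds. ∎

### 6.4 A satisfiability gadget, and NP-hardness

For a CNF formula $\psi$ over $x_1,\dots,x_n$, the MDP $B(\psi)$ has a hub $g$ and one state for each of the $2n$ literals. From $g$, the strategy may move to any literal, which returns to $g$. Impose the following comparisons.

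- **(B1)** $\Pr(\mathrm{Inf}(c))\ge\Pr(\mathrm{Inf}(g))$, for each clause $c$ of $\psi$ and each $c=\{x_j,\neg x_j\}$.
- **(B2)** $\Pr(\mathrm{Inf}(g)\wedge\neg\mathrm{Inf}(\neg x_j))\ge\Pr(\mathrm{Inf}(x_j))$, for each $j$.

The left event in (B2) is a parity condition, with priority $3$ on $\neg x_j$, $2$ on $g$, and $1$ elsewhere.

Since $\mathrm{Inf}(c)\subseteq\mathrm{Inf}(g)$, (B1) says that almost every play in the gadget visits each listed set $c$ infinitely often. Given this, the left event of (B2) is contained in the right one up to a null set, and (B2) says that they agree up to a null set.

Hence (B1) and (B2) hold exactly when, on almost every play in the gadget, the literals visited infinitely often form a satisfying assignment of $\psi$. This remains true when the gadget is a closed part of a larger MDP.

In $B(\varphi)$ started at $g$, the comparisons are thus realizable exactly when $\varphi$ is satisfiable. With Lemma 8, this proves NP-hardness without $\mathsf A$ atoms. Adding a trivial $\mathsf A$ atom gives the case $d=1$.

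### 6.5 Conjunctions are $\Delta_2^P$-hard

Define bits $b_1,\dots,b_n$ recursively: $b_i=1$ if and only if $\varphi$ has a satisfying assignment beginning with $b_1,\dots,b_{i-1},1$. Then $b_n=1$ exactly when $\varphi$ is satisfiable and its lexicographically greatest satisfying assignment ends in $1$. Deciding this is $\Delta_2^P$-complete [12].

For each literal $\ell$, build a separate gadget $G_\ell$:

- $G_{x_i}$ is a copy of $B(\varphi\wedge x_i)$;
- $G_{\neg x_i}$ is a copy of $R_i$.

The initial state has one action leading to the hub of each gadget. Let $e_\ell$ be the probability of entering $G_\ell$. Gadgets cannot be left, so $e_\ell$ is the probability of a Büchi condition. Extend $p^+$ and $p^-$ by $0$ outside the copies of the $R_i$.

Take the conjunction of the following requirements.

1. $\mathsf A(p^+)$ and $\mathsf A(p^-)$ hold, and (B1) and (B2) hold in every $G_{x_i}$.
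2. For each $i$ and each literal $\ell$ over $x_1,\dots,x_{i-1}$,
$$e_\ell\ge\Pr(\text{state }\ell\text{ of }G_{x_i}\text{ is visited infinitely often}).$$
3. For each $i$, each clause $c$, and each literal $\ell\in c$ over $x_1,\dots,x_{i-1}$,
$$e_{\neg\ell}\ge\Pr(\text{sink }t_c\text{ of }G_{\neg x_i}\text{ is reached}).$$
4. If $x_i\in c$, the sink $t_c$ of $G_{\neg x_i}$ is reached with probability $0$.
5. $e_{x_n}\ge e_\ell$ for every literal $\ell$.

Apart from the two $\mathsf A$ atoms, these are all comparisons, since $0=\Pr(\mathrm{Inf}(\emptyset))$. The construction has polynomial size. We show that the conjunction is realizable if and only if $b_n=1$.

**Suppose $b_n=1$.** Then $b$ satisfies $\varphi$. Choose uniformly among the $n$ literals true under $b$, and enter the corresponding gadget.

In $G_{x_i}$, cycle through the literals true under $b$. In $G_{\neg x_i}$, use the strategy of Lemma 7 for the clauses not satisfied by the partial assignment $b_1,\dots,b_{i-1},1$. That strategy exists because $b_i=0$.

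Requirements 1, 4 and 5 hold. In requirements 2 and 3, the right side is at most $1/n$, and it is zero unless the left side equals $1/n$.

**Suppose a strategy satisfies the conjunction.** We show by induction on $i$ that if $\ell\in\{x_i,\neg x_i\}$ and $e_\ell>0$, then $\ell$ is true under $b$.

Suppose $e_{x_i}>0$. By Section 6.4, there is a satisfying assignment $\alpha$ of $\varphi\wedge x_i$ that, with positive probability, is the set of literals visited infinitely often in $G_{x_i}$. By requirement 2, each literal $\ell$ of $\alpha$ over $x_1,\dots,x_{i-1}$ has $e_\ell>0$. By induction, $\alpha$ begins with $b_1,\dots,b_{i-1},1$. Thus $b_i=1$.

Suppose $e_{\neg x_i}>0$. Let $\mathcal C$ be the set of clauses used with positive probability in $G_{\neg x_i}$. By requirements 3 and 4 and the induction hypothesis, no literal of a clause in $\mathcal C$ is made true by $b_1,\dots,b_{i-1},1$. By Lemma 7, $\{c^{>i}:c\in\mathcal C\}$ is unsatisfiable. So this partial assignment has no extension satisfying $\varphi$, and $b_i=0$.

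Finally, $\sum_\ell e_\ell=1$, so requirement 5 gives $e_{x_n}>0$. Hence $b_n=1$.

Lemma 8 now replaces the comparisons by atoms $\Pr(q)\ge\frac12$. This completes the proof of Theorem 1. ∎
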